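\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\flap}{(-\triangle)^{\frac{s}{2}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cc}{C_{\mathrm c}^\infty}
\newcommand{\ins}{{\mathrm{in}}}
\newcommand{\out}{{\mathrm{out}}}
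\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The fractional Stokes system in domains]{$L^p$ isomorphisms for the fractional Stokes system in bounded and exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Ouyang and Wang solved the fractional Stokes system with $L^p$ data on $\R^n$, where the pressure decouples from the velocity. We establish the $L^p$ theory in the presence of a no-slip boundary, for all $n\ge2$, $s\in(0,2)$ and $p\in(1,\infty)$. In bounded $C^1$ domains we prove weighted resolvent estimates, and show that the fractional Stokes operator generates an analytic semigroup with maximal regularity. In $C^{1,1}$ domains, $(-\triangle)^{s/2}u$ and $\nabla P$ belong separately to $L^p$ whenever the force does. For $p>2n/s$ this gives the optimal boundary regularity $u\in C^{s/2}(\R^n)$. In exterior domains we prove the uniform resolvent estimate and solve the stationary problem, with an explicit finite-dimensional kernel. The key ingredient is a pointwise inequality near the boundary, uniform in the resolvent parameter, which follows from a Liouville theorem in the half-space. As an application, the fractional Navier--Stokes equations with the no-slip condition are locally well posed in the critical Lebesgue space for $1<s<2$.
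\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An incompressible fluid with nonlocal dissipation is modelled by the Navier--Stokes equations with $\flap$, $s\in(0,2)$, in place of $-\triangle$. The linear part of this model is the fractional Stokes system. On $\R^n$ it was solved by Cobb \cite{Cobb} for $L^p$ forces with $sp<n$, and by Li, Ouyang and Wang \cite{LOW} for all $s$ and $p$. The latter work uses weighted spaces $\Lambda^{s,p}(\R^n)$ modelled on those of Amrouche, Girault and Giroire \cite{AGG94}. Both rely on the fact that $\flap$ commutes with the Leray projection, which reduces the system to scalar equations.

This reduction is lost when the fluid meets a wall. If the fluid occupies a domain $\Omega\subset\R^n$, $n\ge2$, the system with resolvent parameter $\lambda$ is
\begin{equation}\label{stokes}
\begin{cases}
\lambda u+\flap u+\nabla P=f&\text{in }\Omega,\\
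\dv u=0&\text{in }\R^n,\\
u=0&\text{in }\R^n\setminus\Omega .
\end{cases}
\end{equation}
The Lax--Milgram lemma provides a solution of finite energy. A theory of the nonlinear and the time-dependent problems needs more:
\begin{center}
\emph{does \eqref{stokes} satisfy $L^p$ estimates for every $1<p<\infty$, uniformly in $\lambda$, and how do $u$ and $P$ behave at the wall?}
\end{center}

For $s=2$ the answers are the basis of the $L^p$ theory of viscous flow. In smooth domains the stationary estimate is due to Cattabriga \cite{Cat}, and analyticity of the semigroup to Solonnikov \cite{Sol} and Giga \cite{Giga}; see \cite{BS} for exterior domains. Geng and Shen \cite{GS} recently proved the resolvent estimate for all $p$ in $C^1$ domains. In Lipschitz domains it holds in a range of $p$ \cite{Shen} and can fail for large $p$ \cite{Deu}. For the scalar equation $\flap u=f$, the boundary behavior was determined by Ros-Oton and Serra \cite{RS14,RS17} and by Grubb \cite{Grubb}. Grubb's theory also applies to the stationary system in smooth planar domains, through the stream function. Beyond that case we know of no $L^p$ theory for \eqref{stokes}. The system has no maximum principle, and solutions are not smooth up to the boundary. The purpose of this paper is to answer the question above for all $n$, $s$ and $p$.

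We first introduce some notation. We put $a:=s/2$ and $\jb x:=(1+|x|^2)^{1/2}$. Fields are complex valued, and we do not distinguish spaces of scalar and vector functions. The class $\cL_s$ is normed by $\norm u_{\cL_s}:=\int|u|\jb x^{-n-s}$, and $\flap$ acts on it by duality. We always assume $\re\lambda\ge0$, and set
\[
d(x):=\operatorname{dist}(x,\R^n\setminus\Omega),\qquad
\ell:=|\lambda|^{-1/s}\in(0,\infty],\qquad \rho:=\min\{d,\ell\}.
\]
Thus $\ell$ is the width of the boundary layer. The space $X_{p,\delta}$ is normed by $\norm{d^{-\delta}g}_{L^p(\Omega)}$. The space $L^p_\sigma$ consists of the fields in $L^p(\Omega)$ whose extension by zero is divergence free in $\R^n$. Constants, including those implicit in $\lesssim$, do not depend on $\lambda$ unless we say so.

\begin{definition}\label{def_sol}
Let $f\in L^1_{\mathrm{loc}}(\Omega)$. A field $u\in\cL_s$ is a \emph{solution} of \eqref{stokes} if the equations hold in the sense of distributions for some $P\in\mathscr D'(\Omega)$, and if, for some $p_0>1$, the field $d^{-a}u$ is $p_0$-integrable on bounded subsets of $\Omega$.
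\end{definition}

The last requirement expresses the no-slip condition; see Remark~\ref{rem_sharp}. Our first result needs only a $C^1$ boundary.

\begin{theorem}\label{main_C1}
Let $\Omega$ be a bounded $C^1$ domain, $s\in(0,2)$, $p\in(1,\infty)$ and $-1/p'<\delta<1/p$. If $\rho^af\in X_{p,\delta}$, then \eqref{stokes} has exactly one solution $u=S_\lambda f$, and
\begin{equation}\label{main_est}
\norm{\rho^{-a}u}_{X_{p,\delta}}\le C\norm{\rho^{a}f}_{X_{p,\delta}}.
\end{equation}
In particular $(1+|\lambda|)\norm u_{L^p}\le C\norm f_{L^p}$.

The fractional Stokes operator $A_p:=(S_0|_{L^p_\sigma})^{-1}$ is well defined, and $-A_p$ generates an exponentially stable analytic semigroup on $L^p_\sigma$. It has maximal regularity: for $1<r<\infty$, the solution of $u'+A_pu=F$, $u(0)=0$, satisfies
\[
\norm{u'}_{L^r(0,\infty;L^p)}+\norm{A_pu}_{L^r(0,\infty;L^p)}\le C\norm F_{L^r(0,\infty;L^p)} .
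\]
\end{theorem}

In a smoother domain the viscous force and the pressure can be separated. This is the fractional form of Cattabriga's theorem. Let
\[
\Lambda^{s,p}_\sigma(\Omega):=\big\{u\in L^p_\sigma:\ d^{-a}u\in L^p(\Omega),\ \flap u\in L^p(\Omega)\big\},
\]
with the sum of these two norms.

\begin{theorem}\label{main_C11}
Let $\Omega$ be a bounded $C^{1,1}$ domain, $s\in(0,2)$ and $p\in(1,\infty)$. The solution of \eqref{stokes} satisfies
\begin{equation}\label{catt}
|\lambda|\norm u_{L^p}+\norm{\flap u}_{L^p(\Omega)}+\norm{\nabla P}_{L^p(\Omega)}\le C\norm f_{L^p}.
\end{equation}
Hence $D(A_p)=\Lambda^{s,p}_\sigma(\Omega)$, and $(u,P)\mapsto\flap u+\nabla P$ is an isomorphism
\[
\Lambda^{s,p}_\sigma(\Omega)\times\big(W^{1,p}(\Omega)/\mathbb C\big)\longrightarrow L^p(\Omega).
\]
If $f\in L^p$ with $p>2n/s$, then $u\in C^{s/2}(\R^n)$. Moreover $u/d^{s/2}$ extends continuously to $\overline\Omega$, and its boundary values are tangent to $\partial\Omega$.
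\end{theorem}

\begin{remark}\label{rem_sharp}
Let $\Omega=B_1$ and let $J\ne0$ be a skew-symmetric matrix. The field $(1-|x|^2)_+^{a}Jx$ solves \eqref{stokes} with $\lambda=0$, $P=0$ and $f=cJx$, $c>0$ \cite{Dyda}. So the H\"older exponent $s/2$ is optimal, and \eqref{main_est} fails for $\delta=1/p$. The field $w=(1-|x|^2)_+^{a-1}Jx$ is divergence free and $s$-harmonic in $B_1$, and $d^{-a}w\in X_{p,\delta}$ for $\delta<-1/p'$. So the last condition of Definition~\ref{def_sol} cannot be dropped, and the range of $\delta$ cannot be enlarged to a longer interval.
\end{remark}

We next consider exterior domains, that is, complements of nonempty compact sets. We recall from \cite{LOW} that $\Lambda^{s,p}(\R^n)$ consists of the $u$ with $\flap u\in L^p$ and $\jb x^{|\gamma|-s}D^\gamma u\in L^p$ for $|\gamma|\le[s]$. When $s-n/p\in\{0,1\}$, the weights with $|\gamma|\le s-n/p$ are divided by $\ln(2+|x|^2)$. The polynomials in this space form $\mathcal P_{[s-n/p]}$, where $\mathcal P_k$ denotes those of degree at most $k$ and $\mathcal P_k=\{0\}$ for $k<0$.

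\begin{theorem}\label{main_ext}
Let $\Omega$ be an exterior $C^1$ domain, $s\in(0,2)$, $p\in(1,\infty)$ and $f\in L^p(\Omega)$.
\begin{enumerate}
\item[\textup{(i)}] If $\lambda\ne0$, then \eqref{stokes} has exactly one solution in $L^p$, and $|\lambda|\norm u_{L^p}\le C\norm f_{L^p}$.
\item[\textup{(ii)}] Let $\lambda=0$ and let $\Omega$ be $C^{1,1}$. Then there is a solution which satisfies \eqref{catt} and agrees outside a ball with an element of $\Lambda^{s,p}(\R^n)$. The solutions of the homogeneous system with this behavior at infinity are exactly the fields
\[
u_\pi,\qquad \pi\in(\mathcal P_{[s-n/p]})^n,\quad\dv\pi=0,
\]
where $u_\pi$ is the unique homogeneous solution with $u_\pi-\pi=O(|x|^{s-n})$.
\end{enumerate}
\end{theorem}

The proofs rest on three ideas. The first is to measure $u$ against the weight $\rho^{a}$. With this weight the no-slip condition becomes an integrability condition, which survives weak limits, and one estimate covers all values of $\lambda$. No boundary energy inequality involving the pressure is needed.

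The second is a Liouville theorem in the half-space. At nonzero tangential frequencies we apply to $u$ one Wiener--Hopf factor of $\lambda+|\xi|^s$. The result is a harmonic gradient with no flux through the boundary, and it must vanish. The factorization is the classical tool of Eskin \cite{Esk} and Grubb \cite{Grubb} for scalar problems.

The third is to turn the Liouville theorem into a \emph{pointwise} inequality. Near the boundary, the local mean of $\rho^{-a}|u|$ is at most an arbitrarily small multiple of a fixed positive integral operator applied to $\rho^{-a}|u|$, plus terms in $f$. A Neumann series then gives all the weighted and vector-valued estimates at once. Blow-up arguments were used for the Stokes semigroup in $L^\infty$ by Abe and Giga \cite{AG}, and for nonlocal boundary regularity in \cite{RS17}.

As an application we treat the fractional Navier--Stokes equations
\begin{equation}\label{NS}
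\partial_tu+\flap u+\dv(u\otimes u)+\nabla P=0\quad\text{in }\Omega,
\end{equation}
with $\dv u=0$, $u=0$ outside $\Omega$, and $u(0)=u_0$. Their scaling leaves the norm of $L^{n/(s-1)}$ invariant.

\begin{theorem}\label{main_NS}
Let $\Omega$ be a bounded $C^1$ domain, $1<s<2$, $p=n/(s-1)$ and $u_0\in L^p_\sigma$. For some $T>0$, the system \eqref{NS} has a unique mild solution
\[
u\in C([0,T);L^p_\sigma)\cap C((0,T);L^{2p})\quad\text{with}\quad\lim_{t\to0}t^{\frac{s-1}{2s}}\norm{u(t)}_{L^{2p}}=0.
\]
If $\norm{u_0}_{L^p}$ is small, one can take $T=\infty$.
\end{theorem}

Section~\ref{sec:local} contains the interior estimate and the Liouville theorems. Section~\ref{sec:iso} proves the boundary inequality and Theorems~\ref{main_C1}--\ref{main_ext}. Section~\ref{sec:app} derives smoothing estimates for the semigroup and proves Theorem~\ref{main_NS}.

\section{Local estimates}\label{sec:local}

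Until Section~\ref{sec:ext}, $\Omega$ is a bounded $C^1$ domain. For $x\in\Omega$ let $B_x:=B(x,d(x)/2)$ and $B_x':=B(x,d(x)/4)$. On $B_x$ the functions $d$ and $\rho$ are comparable to their values at $x$. We fix a Whitney family of points $x_i$, such that the balls $B'_{x_i}$ cover $\Omega$ and the balls $B_{x_i}$ have bounded overlap.

\subsection{Weighted integral operators}

For real $b,c$ define
\[
K_{b,c}\,g(x):=\int_\Omega\frac{d(x)^b\,d(y)^c}{(d(x)+|x-y|)^{n+b+c}}\,g(y)\,dy .
\]
Note that $d(x)+|x-y|$ is comparable to $d(y)+|x-y|$. For $\gamma>-1$ and $R\ge d(x)$ we have $\int_{\Omega\cap B(x,R)}d^\gamma\lesssim R^{n+\gamma}$. Summing over dyadic $R$ gives
\begin{equation}\label{basic_int}
\int_\Omega\frac{d(y)^\gamma\,dy}{(d(x)+|x-y|)^{n+\gamma+t}}\lesssim d(x)^{-t},\qquad\gamma>-1,\ t>0 .
\end{equation}

\begin{lemma}\label{schur}
$K_{b,c}$ is bounded on $X_{p,\delta}$ if $b-\delta>-1/p$ and $c+\delta>-1/p'$.
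\end{lemma}

\begin{proof}
Conjugation by $d^\delta$ replaces $(b,c)$ by $(b-\delta,c+\delta)$, so we may take $\delta=0$. By \eqref{basic_int}, $K_{b,c}\,d^{-1/p}\lesssim d^{-1/p}$, and the adjoint satisfies $K_{b,c}^*\,d^{-1/p'}\lesssim d^{-1/p'}$. Schur's test applies.
\end{proof}

We write $\cK:=K_{0,-\kappa}$, where $\kappa\in(0,1)$ will be chosen small. Its kernel is at least $(d(x)+|x-y|)^{-n}$. For $g\ge0$, the function $\cK g$ is comparable to a constant on each $B_x$. We also use the local means
\[
\cA g(x):=\fint_{B'_x}g,\qquad M_qh(x):=\Big(\fint_{B_x}|h|^q\Big)^{1/q}.
\]
By Jensen's inequality and Fubini's theorem, $M_q$ is bounded on $X_{p,\delta}$ for $1\le q\le p$. Fubini's theorem also gives, for $g\ge0$,
\begin{equation}\label{fubini}
\int_\Omega g\lesssim\int_\Omega\cA g,\qquad\cK g\le C_0\,\cK\cA g .
\end{equation}

\subsection{The interior estimate}

Let $m_\lambda(\xi):=\lambda+|\xi|^s$, so that $|m_\lambda|$ is comparable to $|\lambda|+|\xi|^s$. Let $\PP$ be the Leray projection of $\R^n$. Fix radial cutoffs $\theta\in\Cc(B_2)$ with $\theta=1$ on $B_1$, and $\chi\in\Cc(B_1)$ with $\chi=1$ on $B_{3/4}$. Put
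\[
T_{\lambda,r}:=(1-\theta(rD))\,m_\lambda(D)^{-1}\,\PP .
\]

\begin{lemma}\label{interior}
Let $u\in\cL_s$ be divergence free in $\R^n$, and let $m_\lambda(D)u+\nabla P=f$ in $B_1$ with $f\in L^1(B_1)$. Then for every $k$,
\[
\norm{u-T_{\lambda,1}(\chi f)}_{C^k(B_{1/2})}\lesssim\norm u_{\cL_s}+(1+|\lambda|)^{-1}\norm f_{L^1(B_1)} .
\]
The same holds if $u$ is a measure with $\int\jb x^{-n-s}\,d|u|<\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal C:=\triangle-\nabla\dv$ and $z:=m_\lambda(D)\triangle u\in\mathscr S'$. Applying $\mathcal C$ to the equation gives $z=\mathcal Cf$ in $B_1$. Let $E$ be the kernel of the multiplier $-(1-\theta)|\xi|^{-2}m_\lambda^{-1}$. Then $u-\theta(D)u=E*z$ and $T_{\lambda,1}(\chi f)=E*\mathcal C(\chi f)$. Hence
\[
u-T_{\lambda,1}(\chi f)=\theta(D)u+E*\big((1-\chi)z\big)+E*\big([\chi,\mathcal C]f\big).
\]
On $\{|x|\ge1/4\}$, the kernel $(1+|\lambda|)E$ and all its derivatives decay rapidly, uniformly in $\lambda$. The distribution $[\chi,\mathcal C]f$ vanishes in $B_{3/4}$, so the last term obeys the stated bound. For $x\in B_{1/2}$ the middle term equals $\int u\,m_\lambda(D)\triangle[(1-\chi)E(x-\cdot)]$. The bracket, multiplied by $1+|\lambda|$, is bounded in $\mathscr S$ together with its $x$-derivatives. Since $\flap$ maps $\mathscr S$ boundedly into functions that are $O(\jb y^{-n-s})$, this term is $O(\norm u_{\cL_s})$ in $C^k$. So is $\theta(D)u$.
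\end{proof}

For a solution of \eqref{stokes} we shall always write
\[
g:=\rho^{-a}|u|,\qquad h:=\rho^a|f| .
\]
For $x\in\Omega$ and $r=d(x)/2$, define the local part $u_x:=T_{\lambda,r}\big(\chi(\frac{\cdot-x}{r})f\big)$.

\begin{corollary}\label{local}
On $B'_x$ we have
\begin{equation}\label{regular_part}
|u-u_x|+d(x)|\nabla(u-u_x)|\lesssim\rho(x)^a\,\cK(g+h)(x).
\end{equation}
For $1<q<\infty$ and $0\le\gamma\le s$,
\begin{equation}\label{local_part}
\norm{|D|^\gamma u_x}_{L^q(\R^n)}\lesssim\rho(x)^{s-\gamma}\norm f_{L^q(B_x)} .
\end{equation}
\end{corollary}

\begin{proof}
Rescale Lemma~\ref{interior} to $B_x$. The factor $r^s(1+|\lambda|r^s)^{-1}$ is comparable to $\rho(x)^s$. Since $\rho(y)\le\rho(x)(d(x)+|x-y|)/d(x)$, the tail of $u$ satisfies
\[
\int\frac{d(x)^s|u(y)|\,dy}{(d(x)+|x-y|)^{n+s}}\le\rho(x)^a\,\cK g(x).
\]
This proves \eqref{regular_part}. The symbols of $\rho(x)^{\gamma-s}|D|^\gamma T_{\lambda,r}$ satisfy Mikhlin's condition uniformly, which gives \eqref{local_part}.
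\end{proof}

\subsection{Liouville theorems in the half-space}

Write $y=(y',y_n)$ and $\R^n_+=\{y_n>0\}$. The operators that arise by blow-up are
\[
L=\mu+\nu\flap,\qquad\re\mu\ge0,\quad\nu\ge0,\quad(\mu,\nu)\ne(0,0).
\]
Let $a_\nu:=a$ if $\nu>0$, and $a_\nu:=0$ if $\nu=0$.

\begin{lemma}\label{tangential}
Let $u$ be a vector measure on $\R^n_+$, extended by zero, such that for some $N$
\[
\int\big(\jb y^{-n-s}+y_n^{-a_\nu}\jb y^{-N}\big)\,d|u|<\infty .
\]
Suppose that $\curl Lu=0$ in $\R^n_+$, and that $\partial_j\dv u=0$ in $\R^n$ for all $j<n$. Then all derivatives of $u$ in $y'$ of sufficiently high order vanish.
\end{lemma}

\begin{proof}
Let $\phi\in\Cc(\R^{n-1}\setminus\{0\})$ and $U:=\phi(D')u$. It suffices to prove $U=0$. Indeed, the Fourier transform of $u$ in $y'$ is then a distribution of finite order supported in $\{\xi'=0\}$. Note that $\dv U=0$ in $\R^n$.

\medskip\noindent\textit{Step 1: Factorization.} We normalize $L$ to have the symbol $m=1$ or $m=m_\lambda$. In the first case let $m_\pm=1$. In the second, write $\xi=(\xi',\tau)$ and $k=|\xi'|$, and restrict $\xi'$ to a compact neighborhood of $\operatorname{supp}\phi$ that avoids $0$. The function $\omega:=\log(1+\lambda|\xi|^{-s})$ and its $\xi'$-derivatives are symbols of order $-s$ in $\tau$. Their inverse Fourier transforms in $\tau$ are therefore $O(|t|^{\min\{s,1/2\}-1}\jb t^{-N'})$ for every $N'$. Splitting at $t=0$ gives $\omega=\omega_++\omega_-$, where $\omega_\pm$ is the transform of an integrable function supported in $\{\pm t\ge0\}$. All derivatives of $\omega_\pm$ are bounded. Put
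\[
m_\pm:=(k\pm i\tau)^a e^{\omega_\pm},\qquad\text{so that}\quad m=m_+m_- .
\]
After a cutoff in $\xi'$, the functions $m_\pm$ and $1/m_\pm$ are smooth with polynomially bounded derivatives, so they act as multipliers on $\mathscr S'$. The operators $m_+(D)^{\pm1}$ preserve support in $\{y_n\ge0\}$, and the operators $m_-(D)^{\pm1}$ preserve support in $\{y_n\le0\}$.

\medskip\noindent\textit{Step 2: Reduction to a harmonic field.} Let $W:=m_+(D)U$. It is supported in $\{y_n\ge0\}$ and divergence free in $\R^n$. Moreover $\curl W=m_-(D)^{-1}\curl m(D)U$ is supported in $\{y_n\le0\}$. Hence $W$ is harmonic in $\R^n_+$. It is tempered, and $k$ is bounded below on its tangential spectrum, so the growing exponential $e^{ky_n}$ cannot occur. Its Fourier transform in $y'$ therefore has the form
\[
\widehat W=Z(\xi')\,e^{-ky_n}\mathbf 1_{\{y_n>0\}}+\sum_{j=0}^{J}Z_j(\xi')\,\delta^{(j)}(y_n),
\]
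with compactly supported distributions $Z$ and $Z_j$.

\medskip\noindent\textit{Step 3: The boundary terms.} Let $\varphi\in\mathscr S(\R^{n-1})$ and $\eta\in\Cc(-1,1)$. Then
\[
\langle W,\varphi(y')\eta(y_n/\eps)\rangle=\int\Psi_\eps\,du,\qquad\Psi_\eps:=(\phi m_+)(-D)\big[\varphi\,\eta(\cdot/\eps)\big].
\]
The function $\Psi_\eps$ vanishes for $y_n>\eps$. The symbol $\phi m_+$ and its $\xi'$-derivatives are $O(\jb\tau^{a_\nu})$, so $|\Psi_\eps|\lesssim\eps^{-a_\nu}\jb{y'}^{-N}$ for $\eps<1$. The pairing is thus bounded by a constant times $\int_{\{0<y_n\le\eps\}}y_n^{-a_\nu}\jb y^{-N}\,d|u|$, which tends to $0$. As $\eta$ and $\varphi$ are arbitrary, all $Z_j$ vanish.

Now the boundary term in $\dv W=0$ shows that the $n$-th component of $Z$ is zero. Then $\partial_nW_j=\partial_jW_n=0$ in $\R^n_+$ for $j<n$, and so $kZ=0$. Hence $W=0$ and $U=0$.
\end{proof}

Let $\ell_*:=(\nu/|\mu|)^{1/s}\in[0,\infty]$. Define $\varrho(t):=\min\{t,\ell_*\}/\min\{1,\ell_*\}$, with $\varrho\equiv1$ if $\ell_*=0$.

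\begin{proposition}\label{liouville}
Let $u$ be smooth in $\R^n_+$ and zero elsewhere, with
\begin{equation}\label{liou_weight}
\int_{\R^n_+}|u|\,\varrho(y_n)^{-a}y_n^{-\kappa}\jb y^{\kappa-n}\,dy<\infty .
\end{equation}
If $\dv u=0$ in $\R^n$ and $\curl Lu=0$ in $\R^n_+$, then $u=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{tangential}, $u$ is a polynomial in $y'$. By \eqref{liou_weight} its degree is zero. The divergence condition then gives $u_n=0$. Each remaining component is a function $U(t)$ of $t=y_n$, and satisfies
\[
LU=c\ \text{ on }(0,\infty),\qquad\int_0^\infty|U|\,\varrho^{-a}\jb t^{-1}\,dt<\infty,
\]
where $c$ is a constant and $L$ now acts in one variable. Test the equation with $R^{-1}\varphi(t/R)$, where $\varphi\in\Cc(1,2)$ has integral $1$. We get
\[
|c|\lesssim\frac{|\mu|}{R}\int_R^{2R}|U|+\nu\int_0^\infty\frac{|U|\,dt}{(R+t)^{1+s}} .
\]
Both terms tend to $0$ as $R\to\infty$, since $\varrho\le\jb t$ and $\varrho$ is bounded when $\mu\ne0$. So $c=0$, which settles the case $\nu=0$.

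Let $\nu>0$. For $0<\eps<R$, let $Q$ be the function equal to $|U|$ outside $(\eps,R)$ and $s$-harmonic inside. It is given by M.~Riesz's formula \cite{Lan}:
\[
Q(t)=c_a\int_{(0,\eps)\cup(R,\infty)}\frac{(t-\eps)^a(R-t)^a}{|y-\eps|^a|y-R|^a|t-y|}\,|U(y)|\,dy .
\]
We claim that $|U|\le Q$. Otherwise $|U|-Q$ has a positive maximum at some $t_0\in(\eps,R)$. Choose $|\zeta|=1$ with $\zeta U(t_0)>0$. Then $\re(\zeta U)-Q$ has a positive global maximum at $t_0$, so its fractional Laplacian there is positive. By the equation it equals $-\nu^{-1}(\re\mu)|U(t_0)|\le0$, a contradiction.

Fix $t$, and average $|U(t)|\le Q(t)$ over $\eps\in(\eta,2\eta)$ and $R\in(1/\eta,2/\eta)$. For small $\eta$ this gives
\[
|U(t)|\lesssim_t\int_0^{2\eta}|U|\,y^{-a}\,dy+\int_{1/\eta}^\infty|U|\,y^{-1-a}\,dy .
\]
The right-hand side tends to $0$ with $\eta$.
\end{proof}

\section{Isomorphism theorems}\label{sec:iso}

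We first prove the boundary inequality and combine it with the energy estimate to obtain Theorem~\ref{main_C1}. A second inequality of the same kind, for the pressure, gives Theorem~\ref{main_C11}. The exterior problem is then reduced to these two results and to the whole-space theory.

\subsection{The boundary inequality}

\begin{proposition}\label{key}
Let $q>1$, $\kappa\in(0,1)$ and $\eps>0$. There exist $r_0>0$ and $C$ such that every solution of \eqref{stokes} with $f\in L^q_{\mathrm{loc}}(\Omega)$ satisfies
\begin{equation}\label{key_ineq}
\cA g(x)\le\eps\,\cK g(x)+Ch^*(x),\qquad h^*:=M_qh+\cK M_qh,
\end{equation}
whenever $d(x)<r_0$.
\end{proposition}

\begin{proof}
Suppose not. Then there are $\lambda_j$, solutions $u_j$ with forces $f_j$, and points $x_j$ with $d(x_j)\to0$, at which $\cA g_j>\eps\cK g_j+jh_j^*$. This inequality is invariant under the scaling of the system. Apply a dilation and a rigid motion which send $x_j$ to $e_n$ and a nearest boundary point to $0$, and keep the same notation for the transformed quantities. Since $\Omega$ is $C^1$, the distance functions $d_j$ converge locally uniformly to $(y_n)_+$.

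Put
\[
\nu_j:=\rho_j(e_n)^s=\min\{1,|\lambda_j|^{-1}\},\qquad\mu_j:=\nu_j\lambda_j,\qquad\varrho_j:=\rho_j/\rho_j(e_n).
\]
Then $\max\{|\mu_j|,\nu_j\}=1$. Along a subsequence $(\mu_j,\nu_j)\to(\mu,\nu)$, and $\varrho_j\to\varrho(y_n)$ locally uniformly in $\R^n_+$. Normalize $u_j$ so that $\varrho_j^{-a}|u_j|$ has mean $1$ on $B(e_n,\frac14)$. Our assumption and \eqref{fubini} give
\begin{equation}\label{blow_bound}
\int|u_j|\,\varrho_j^{-a}d_j^{-\kappa}\jb y^{\kappa-n}\,dy\le C/\eps,
\end{equation}
and $\nu_jf_j\to0$ both in $L^1_{\mathrm{loc}}(\R^n_+)$ and in $L^q(B(e_n,\frac12))$.

We have $\varrho_j\le\max\{1,d_j\}$. So \eqref{blow_bound} implies
\[
\int_{B_R\cap\{d_j<\eta\}}|u_j|\lesssim_R\eta^\kappa,\qquad\int_{|y|>R}|u_j|\jb y^{-n-s}\lesssim R^{-a}.
\]
Hence a subsequence converges weakly to a measure $u$ carried by $\R^n_+$, and we may pass to the limit against continuous functions that are $O(\jb y^{-n-s})$. Multiplying the equation by $\nu_j$, we find that $\curl Lu=0$ in $\R^n_+$ and $\dv u=0$ in $\R^n$.

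The limit is smooth in $\R^n_+$. For $\nu>0$ this follows from Lemma~\ref{interior}, and for $\nu=0$ it is harmonic. By lower semicontinuity it satisfies \eqref{liou_weight}. Proposition~\ref{liouville} gives $u=0$.

On the other hand, by Corollary~\ref{local}, on $B(e_n,\frac14)$ the field $u_j$ is the sum of a term tending to $0$ in $L^q$ and a term bounded in $C^1$. So $u_j\to0$ strongly in $L^1$ of this ball, which contradicts the normalization.
\end{proof}

\subsection{Isomorphism in $C^1$ domains}

Let $V$ be the space of fields in $H^a(\R^n)$ that vanish outside $\Omega$ and are divergence free in $\R^n$. Let $\cE$ be the Dirichlet form of $\flap$. Since $\int_{\R^n\setminus\Omega}|x-y|^{-n-s}dy\gtrsim d(x)^{-s}$, we have Hardy's inequality $\norm{d^{-a}u}_{L^2}^2\lesssim\cE(u,u)$. Therefore
\[
\big|\lambda\norm u_{L^2}^2+\cE(u,u)\big|\gtrsim|\lambda|\norm u^2_{L^2}+\cE(u,u)\gtrsim\norm{\rho^{-a}u}_{L^2}^2 .
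\]
For $h\in L^2$, the Lax--Milgram lemma and de Rham's theorem give a solution $u=S_\lambda f\in V$, with
\begin{equation}\label{energy}
\norm g_{L^2}\lesssim\norm h_{L^2},\qquad\int S_\lambda f\cdot\phi=\int f\cdot S_\lambda\phi .
\end{equation}

Divergence-free fields in $\Cc(\Omega)$ are dense in $V$ and in $L^p_\sigma$. To see this, take the flow $\Phi_t$ of a smooth field that points strictly inward on $\partial\Omega$. For small $t>0$ the Piola transforms $\big((\det D\Phi_t)^{-1}D\Phi_t\,u\big)\circ\Phi_t^{-1}$ are divergence free and compactly supported in $\Omega$. They converge to $u$ as $t\to0$, and it remains to mollify them.

\begin{proof}[Proof of Theorem~\ref{main_C1}]
Write $X=X_{p,\delta}$ and $q=\min\{p,2\}$. By Lemma~\ref{schur} we can fix $\kappa$ so small that $\cK$ is bounded on $X$ and on $L^2$. Fix $\eps$ so that $\eps C_0\cK$ has norm at most $\frac12$ on both spaces. In Steps 1--4 the force is bounded, and $u\in V$ is the energy solution.

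\medskip\noindent\textit{Step 1: Absorption.} Suppose that $\cA g\le\eps\cK g+F$ throughout $\Omega$, where $0\le F\in X$. By \eqref{fubini}, $\cA g\le\eps C_0\cK\cA g+F$. We iterate this inequality. Since $\cA g\in L^2$, the remainder $(\eps C_0\cK)^j\cA g$ tends to $0$ in $L^2$. Thus
\begin{equation}\label{neumann}
\cA g\le\mathcal NF,\qquad\mathcal N:=\sum_{j\ge0}(\eps C_0\cK)^j .
\end{equation}
In particular $\norm{\cK g}_X\lesssim\norm F_X$. Summing \eqref{regular_part} and \eqref{local_part} over the Whitney balls, we obtain
\[
\norm g_X\lesssim\norm h_X+\norm{\cK(g+h)}_X\lesssim\norm h_X+\norm F_X .
\]

\medskip\noindent\textit{Step 2: The case $p\ge2$, $\delta=0$.} Where $d\ge r_0$, the energy estimate gives $\cA g\lesssim\norm h_{L^2}$. By Proposition~\ref{key} we may take $F=C(h^*+\norm h_{L^2})$ in Step 1. This proves \eqref{main_est} in this case.

\medskip\noindent\textit{Step 3: The general case.} We show that \eqref{key_ineq} also holds where $d(x)\ge r_0$. Let $|\phi|\le\rho^{-a}\mathbf 1_{B'_x}$, and take $p_1\ge\max\{q',n/\kappa\}$. By Step 2, $\norm{\rho^{-a}S_\lambda\phi}_{L^{p_1}}\le C$. Hence
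\[
M_{q'}(\rho^{-a}S_\lambda\phi)\lesssim d^{-n/p_1}\lesssim d^{-\kappa}.
\]
By \eqref{energy}, \eqref{fubini} and H\"older's inequality,
\[
\Big|\int u\cdot\phi\Big|=\Big|\int f\cdot S_\lambda\phi\Big|\lesssim\int_\Omega d^{-\kappa}M_qh\lesssim\cK M_qh(x).
\]
Taking the supremum over $\phi$ gives $\cA g(x)\lesssim h^*(x)$. So $F=Ch^*$ is admissible in Step 1, and \eqref{main_est} follows.

By density, $S_\lambda$ extends to all $f$ with $\rho^af\in X$. The extension yields solutions, because $X\subset L^{p_0}(\Omega)$ for some $p_0>1$ and the equation passes to the limit against divergence-free test fields. The unweighted estimate follows from $\rho^s\lesssim(1+|\lambda|)^{-1}$.

\medskip\noindent\textit{Step 4: A square function estimate.} Let $\delta=0$. By Step 3, \eqref{neumann} and \eqref{regular_part}, there is a positive linear operator $\mathcal Q$, bounded on $L^p$ and independent of $\lambda$, such that
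\[
\rho^{-a}|u-u_{x_i}|\le\mathcal Q M_qh\quad\text{on }B'_{x_i}.
\]
Take finitely many pairs $(\lambda_k,f_k)$. Since $q\le2$, Minkowski's inequality gives
\[
\Big(\sum_k(\mathcal QM_qh_k)^2\Big)^{1/2}\le\mathcal QM_q\Big(\sum_kh_k^2\Big)^{1/2}.
\]
A family of multipliers with uniform Mikhlin bounds satisfies $\ell^2$-valued estimates in $L^p$ \cite[Section 5]{KW}. We apply this to the local parts on each Whitney ball and sum over the balls. The result is
\[
\Big\|\Big(\sum_kg_k^2\Big)^{1/2}\Big\|_{L^p}\lesssim\Big\|\Big(\sum_kh_k^2\Big)^{1/2}\Big\|_{L^p}.
\]
For $\lambda\ne0$ we have $|\lambda u|\le\ell^{-a}g$ and $\ell^{-a}h\le|f|$. Applying the last estimate to the forces $\ell_k^{-a}f_k$ gives
\begin{equation}\label{Rbound}
\Big\|\Big(\sum_k|\lambda_kS_{\lambda_k}f_k|^2\Big)^{1/2}\Big\|_{L^p}\lesssim\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_{L^p}.
\end{equation}

\medskip\noindent\textit{Step 5: Uniqueness.} Let $u$ be a solution with $f=0$. In this step constants may depend on $\lambda$, so $\rho$ is comparable to $d$, and $g\in L^{p_0}$. Choose $\kappa$ and $\eps$ as above for the spaces $L^{p_0}$ and $L^2$. Proposition~\ref{key} gives $\cA g\le\eps\cK g+C\norm g_{L^1}$ in $\Omega$. Now the remainder in the iteration tends to $0$ in $L^{p_0}$, and \eqref{neumann} shows that $\cK g\in L^2$.

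In the integral defining $\cE(u,u)$, use the gradient bound of \eqref{regular_part} when $|x-y|<\frac14\max\{d(x),d(y)\}$, and the bound on $|u|$ otherwise. This gives $\cE(u,u)\lesssim\norm{\cK g}_{L^2}^2$, so $u\in V$. By density we may test the equation with $\bar u$, and $u=0$ follows.

\medskip\noindent\textit{Step 6: The Stokes operator.} In a bounded $C^1$ domain the Helmholtz decomposition holds in $L^p$ for all $1<p<\infty$ \cite{FMM}. If $f\in L^p_\sigma$ and $S_0f=0$, then $f$ is a gradient, so $f=0$. Thus $A_p$ is well defined and closed. By uniqueness, $u=S_\lambda f$ is equivalent to $u=S_0(f-\lambda u)$. Hence $(\lambda+A_p)^{-1}=S_\lambda$ on $L^p_\sigma$.

The bound $(1+|\lambda|)\norm{S_\lambda}\le C$ on the closed right half-plane shows that $-A_p$ generates an exponentially stable analytic semigroup; its domain is dense because $L^p_\sigma$ is reflexive. By Weis's theorem \cite{Weis}, the estimate \eqref{Rbound} on the imaginary axis is equivalent to maximal regularity.
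\end{proof}

\subsection{The pressure in $C^{1,1}$ domains}

Now let $\Omega$ be $C^{1,1}$, and let $G$ be the Green function of the scalar operator $\flap$ in $\Omega$. We use two known facts. The first is the estimate of \cite{CS,Kul},
\begin{equation}\label{green}
G(x,y)\asymp\frac1{|x-y|^{n-s}}\min\Big\{1,\frac{d(x)^a}{|x-y|^a}\Big\}\min\Big\{1,\frac{d(y)^a}{|x-y|^a}\Big\}.
\end{equation}
The second is the boundary estimate of \cite[Theorem 1.2]{RS17}. Let $0<\beta<a$, and suppose that $\flap w=F$ in $\Omega\cap B_1$ and $w=0$ in $B_1\setminus\Omega$. Then
\[
\norm{w/d^a}_{C^\beta(\overline\Omega\cap B_{1/2})}\lesssim\norm F_{L^\infty}+\norm w_{L^\infty(B_1)}+\norm w_{\cL_s}.
\]
(The form with $\norm w_{\cL_s}$ follows from the one with $\norm w_{L^\infty(\R^n)}$ by cutting off $w$.)

Let $z\in\partial\Omega$ and $y\in\Omega$. Apply this estimate to $G(\cdot,y)$ in $B(z,|y-z|/2)$, and bound the norms by \eqref{green}. We find that $\Gamma_z(y):=\lim_{x\to z}G(x,y)/d(x)^a$ exists, and that for $|x-z|\le|y-z|/4$,
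\begin{equation}\label{green_holder}
\Gamma_z(y)\lesssim\frac{d(y)^a}{|y-z|^n},\qquad
\Big|\frac{G(x,y)}{d(x)^a}-\Gamma_z(y)\Big|\lesssim\frac{|x-z|^\beta\,d(y)^a}{|y-z|^{n+\beta}} .
\end{equation}
Similarly, the function $\zeta:=G1$ satisfies $\zeta\asymp d^a$ and $\zeta/d^a\in C^\beta(\overline\Omega)$. From \eqref{green} and \eqref{basic_int} we also get
\begin{equation}\label{green_int}
\int_\Omega G(x,y)\,d(x)^{-a-\kappa}\,dx\lesssim d(y)^{a-\kappa}.
\end{equation}
The estimates \eqref{green}--\eqref{green_int} are invariant under dilations.

In the rest of this subsection $\lambda=0$, and $f$ is bounded and divergence free in $\Omega$. Then $P$ is harmonic. Test the equation with a radial bump of integral $1$ supported in $B_x$. The mean value property gives
\begin{equation}\label{pressure_first}
\Pi:=d^a|\nabla P|\lesssim\cK(g+h).
\end{equation}
For small $\kappa$, Theorem~\ref{main_C1} then shows that $\Pi\in L^2$ and $\norm\Pi_{L^p}\lesssim\norm f_{L^p}$. By Hardy's inequality, $F:=f-\nabla P$ is a bounded functional on the scalar energy space. So $u=GF$ componentwise.

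The next inequality has a kernel which gains the factor $d(x)^\alpha$.

\begin{proposition}\label{key2}
Let $0<\alpha<a$, $0<\kappa<a$, $\eps>0$, and put $\cK_\alpha:=K_{\alpha,-\kappa}$. There exist $r_0>0$ and $C$ such that
\[
\Pi(x)\le\eps\,\cK_\alpha\Pi(x)+C\,\cK_\alpha h(x)\qquad\text{whenever }d(x)<r_0 .
\]
\end{proposition}

\begin{proof}
Fix $\beta\in(\alpha,a)$. Suppose that the inequality fails with $C=j$ at points $x_j$, where $r_j:=d(x_j)\to0$. Let $z_j$ be nearest boundary points. Rescale as in Proposition~\ref{key}, and normalize so that $|\nabla P_j(e_n)|=1$. Then $f_j\to0$ in $L^1_{\mathrm{loc}}(\R^n_+)$, and
\begin{equation}\label{F_bound}
\int\big(|\nabla P_j|+|f_j|\big)\,d_j^{a-\kappa}\jb y^{\kappa-n-\alpha}\,dy\le C .
\end{equation}
Along a subsequence, $\nabla P_j$ converges locally uniformly in $\R^n_+$ to a harmonic gradient $\nabla P$ with $|\nabla P(e_n)|=1$.

\medskip\noindent\textit{Step 1: Subtracting the leading term.} Let $G_j$ and $\Gamma_j$ be the rescaled versions of $G$ and $\Gamma_{z_j}$, and put $c_j:=\int_{|y|>1}\Gamma_jF_j$. The rescaled domain $\Omega_j$ has diameter $O(1/r_j)$. So \eqref{green_holder} and \eqref{F_bound} give $|c_j|\lesssim r_j^{-\alpha}$. Let $\zeta_j$ be the rescaled function $\zeta$, normalized so that $\zeta_j/d_j^a=1$ at the origin. Then
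\begin{equation}\label{zeta}
|\zeta_j-d_j^a|\lesssim d_j^a\,(r_j|y|)^\beta,\qquad\flap\zeta_j=O(r_j^a)\ \text{ in }\Omega_j .
\end{equation}
We claim that $v_j:=u_j-c_j\zeta_j$ satisfies
\begin{equation}\label{v_bound}
\int_{B_R\cap\Omega_j}|v_j|\,d_j^{-a-\kappa}\lesssim R^{n+\alpha-\kappa},\qquad R\ge1 .
\end{equation}
For $x\in B_R$ we split $v_j(x)$ into four terms:
\begin{align*}
v_j(x)={}&\int_{|y|<4R}G_j(x,y)F_j\,dy+\int_{|y|>4R}\big(G_j(x,y)-d_j(x)^a\Gamma_j(y)\big)F_j\,dy\\
&-d_j(x)^a\int_{1<|y|<4R}\Gamma_jF_j\,dy-c_j\big(\zeta_j(x)-d_j(x)^a\big).
\end{align*}
The first term obeys \eqref{v_bound} by \eqref{green_int} and \eqref{F_bound}. The second and third are $O(d_j(x)^aR^\alpha)$ by \eqref{green_holder} and \eqref{F_bound}. So is the fourth, by \eqref{zeta} and $r_j|x|\lesssim1$. Since $\int_{B_R\cap\Omega_j}d_j^{-\kappa}\lesssim R^{n-\kappa}$, the claim follows.

\medskip\noindent\textit{Step 2: The limit.} By \eqref{v_bound}, $\int_{B_R}|v_j|\lesssim R^{n+a+\alpha}$, where $a+\alpha<s$. So the tails of $v_j$ in $\cL_s$ are uniformly small. A subsequence converges weakly to a measure $v$ on $\R^n_+$, which satisfies the integrability hypothesis of Lemma~\ref{tangential} with $a_\nu=a$. Since $|c_j|r_j^a\to0$, we have $\flap v=-\nabla P$ in $\R^n_+$.

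The boundary is $C^{1,1}$, so $d_j=(y_n)_++O(r_j)$ on compact sets. By \eqref{zeta}, $\zeta_j-(y_n)_+^a=O(r_j^\beta)$ there. Hence, for $i<n$,
\[
\partial_i\dv v_j=-c_j\cdot\nabla\partial_i\big(\zeta_j-(y_n)_+^a\big)\longrightarrow0\quad\text{in }\mathscr D'(\R^n),
\]
because $|c_j|r_j^\beta\to0$.

By Lemma~\ref{tangential}, all tangential derivatives of $v$ of high order vanish. The same then holds for $\nabla P$, which is harmonic and is therefore a polynomial. But \eqref{F_bound} and Fatou's lemma give
\[
\int_{\R^n_+}|\nabla P|\,y_n^{a-\kappa}\jb y^{\kappa-n-\alpha}\,dy<\infty .
\]
As $\alpha<a$, this forces $\nabla P=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_C11}]
By Theorem~\ref{main_C1} we may move $\lambda u$ to the right-hand side and assume $\lambda=0$. By density we may take $f\in\Cc(\Omega)$. Replacing $f$ by $\PP f|_\Omega$ leaves $u$ unchanged and changes $\nabla P$ by $O(\norm f_{L^p})$ in $L^p$. So we are in the setting above.

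Choose $\max\{0,a-1/p\}<\alpha<a$ and $\kappa$ small. By Lemma~\ref{schur}, $\cK_\alpha$ is bounded on $L^2$ and on $X_{p,a}$. Where $d\ge r_0$, harmonicity and \eqref{pressure_first} give $\Pi\lesssim\norm f_{L^p}$. Thus
\[
\Pi\le\eps\cK_\alpha\Pi+C\cK_\alpha h+C\norm f_{L^p}\mathbf 1_{\{d\ge r_0\}}\quad\text{in }\Omega .
\]
Since $\Pi\in L^2$, for small $\eps$ we can iterate as in \eqref{neumann}. This yields
\[
\norm{\nabla P}_{L^p}=\norm\Pi_{X_{p,a}}\lesssim\norm h_{X_{p,a}}+\norm f_{L^p}\lesssim\norm f_{L^p}.
\]
The equation now gives \eqref{catt}. The isomorphism and the description of $D(A_p)$ follow from \eqref{catt}, Theorem~\ref{main_C1} and the Helmholtz decomposition.

Let $p>n/a$. Then $u=GF$ with $F=f-\lambda u-\nabla P\in L^p$. For this range of $p$, the operator $G$ maps $L^p$ into $C^a(\R^n)$ \cite[Proposition 1.4]{RSext}. By \eqref{green}, $G(x,y)/d(x)^a\lesssim|x-y|^{a-n}$, and the $p'$-th powers of these functions of $y$ are uniformly integrable. Together with \eqref{green_holder}, this shows that $u/d^a$ extends continuously to $\overline\Omega$. Let $\tau$ be its value at $z\in\partial\Omega$, and let $e$ be the inner normal there. Then $r^{-a}u(z+ry)\to\tau\,(y\cdot e)_+^a$ locally uniformly as $r\to0$. The limit is divergence free, so $\tau\cdot e=0$.
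\end{proof}

\subsection{Exterior domains}\label{sec:ext}

By scaling we assume $\R^n\setminus\Omega\subset B_1$, and we put $\Omega_0:=\Omega\cap B_9$. Let $\cF$ be the Fr\'echet space of smooth fields on $\R^n$ all of whose derivatives are $O(\jb x^{-n-s})$. Let $\cR_\lambda:=m_\lambda(D)^{-1}\PP$. By the Mikhlin and Sobolev theorems, for $\lambda\ne0$ and $1<p_1\le p_2<\infty$,
\begin{equation}\label{whole}
\norm{\cR_\lambda f}_{L^{p_2}}\lesssim|\lambda|^{\frac\gamma s-1}\norm f_{L^{p_1}},\qquad\text{if }\gamma:=\frac n{p_1}-\frac n{p_2}\le s .
\end{equation}
The kernel of $\cR_0$ is homogeneous of degree $s-n$. So for $F\in\cF$ we have $\cR_0F=O(|x|^{s-n})$, and also $\nabla\cR_0F=O(|x|^{s-n-1})$ if $s\ge1$. In particular $\cR_0F\in\Lambda^{s,p}(\R^n)$.

A solution $z\in\cL_s$ of the homogeneous system in $\R^n$ satisfies $m_\lambda(D)\triangle z=0$. Its Fourier transform is therefore supported at the origin, and $z$ is a polynomial.

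\begin{lemma}\label{cutting}
Let $R\ge1$, and let $\psi\in\Cc(B_{R+2})$ equal $1$ near $\overline B_{R+1}$. Let $u\in\cL_s$ be divergence free in $\R^n$, and let $m_\lambda(D)u+\nabla P=f$ in an open set $O\supset\{R<|x|<R+3\}$. Suppose that $f$ agrees on this annulus with some $f_0\in\cF$. Then $u=u^\ins+u^\out$, where both fields are divergence free, $u^\ins=u$ on $B_{R+1}$, and $u^\ins=0$ outside $B_{R+2}$. After adding a constant to $P$,
\begin{align*}
m_\lambda(D)u^\ins+\nabla(\psi P)&=\psi f+E&&\text{in }O\cup\{|x|>R\},\\
m_\lambda(D)u^\out+\nabla((1-\psi)P)&=(1-\psi)f-E&&\text{in }O\cup B_{R+1}.
\end{align*}
If $(1+|\lambda|)u$ and $f_0$ range over bounded subsets of $\cL_s$ and $\cF$, then $E$ and $(1+|\lambda|)(u^\ins-\psi u)$ range over bounded subsets of $\cF$.
\end{lemma}

\begin{proof}
By Lemma~\ref{interior}, all derivatives of $(1+|\lambda|)u$ are locally bounded in the annulus. By the equation, so are those of $P$, once a constant is subtracted. Since $\int\nabla\psi\cdot u=0$, Bogovskii's operator \cite[Section III.3]{Galdi} gives a field $\mathfrak b\in\Cc(\{R+1<|x|<R+2\})$ with $\dv\mathfrak b=\nabla\psi\cdot u$, and $(1+|\lambda|)\mathfrak b$ is bounded in every $C^k$. Put
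\[
u^\ins:=\psi u-\mathfrak b,\qquad E:=[\flap,\psi]u-m_\lambda(D)\mathfrak b+P\nabla\psi .
\]
The commutator equals $c_{n,s}\,\mathrm{p.v.}\!\int(\psi(x)-\psi(y))u(y)|x-y|^{-n-s}dy$. It is smooth in the annulus because $u$ is. It is smooth away from $\operatorname{supp}\nabla\psi$ because there the integrand vanishes near $y=x$. Its derivatives are $O(|x|^{-n-s})$ at infinity, since $\psi$ has compact support.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_ext}]
\textit{Existence.} Split $f=f_1+f_2$ with $f_1=f\mathbf 1_{B_4}$. Let $u_1$ be the solution in $\Omega_0$ with force $f_1$. In case (i) let $u_2=\cR_\lambda f_2$. In case (ii), \cite[Theorem 1.2(i)]{LOW} gives a solution $(u_2,P_2)$ in $\R^n$ with force $f_2$ and $\norm{u_2}_{\Lambda^{s,p}}+\norm{\nabla P_2}_{L^p}\lesssim\norm f_{L^p}$. Put
\[
M:=\norm f_{L^p}+(1+|\lambda|)\norm{u_2}_{\cL_s}.
\]
Apply Lemma~\ref{cutting} to $u_1$ with $R=5$, and to $u_2$ with $R=1$. Then $u_1^\ins+u_2^\out$ solves \eqref{stokes} with a force $f-F$, where $F/M$ is bounded in $\cF$.

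The Lax--Milgram lemma gives a solution $v$ in $\Omega$ with force $F$ and finite energy. By the Sobolev inequality, $\norm v_{L^{2n/(n-s)}}\lesssim M$, and also $|\lambda|\norm v_{L^2}\lesssim M$. So we may cut $v$ with $R=1$. The field $v^\ins$ is a solution in $\Omega_0$ with a force of size $O(M)$ in $L^\infty$. The field $v^\out$ equals $\cR_\lambda F'$ with $F'/M$ bounded in $\cF$, because the difference is a polynomial that must vanish. The desired solution is
\[
u:=u_1^\ins+u_2^\out+v^\ins+\cR_\lambda F' .
\]

In case (ii), $M\lesssim\norm f_{L^p}$. Theorem~\ref{main_C11} bounds the pressure gradients of $u_1$ and $v^\ins$ in $L^p$, and that of $v^\out$ is $(I-\PP)F'$. This gives \eqref{catt}. Outside a ball, $u=u_2+\cR_0F'$.

In case (i) with $|\lambda|\ge1$, we again have $M\lesssim\norm f_{L^p}$. Each of the four terms is $O(M/|\lambda|)$ in $L^p$, by Theorem~\ref{main_C1} and \eqref{whole}. Now let $|\lambda|<1$. Since $s<n$, we may apply \eqref{whole} to $u_2$ with $p_1=p$ and $\gamma=s/p$, and to $\cR_\lambda F'$ with $p_2=p$ and $\gamma=s/p'$. We obtain
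\[
M\lesssim|\lambda|^{-1/p'}\norm f_{L^p},\qquad\norm{\cR_\lambda F'}_{L^p}\lesssim|\lambda|^{-1/p}M\lesssim|\lambda|^{-1}\norm f_{L^p}.
\]
The other three terms are $O(M+\norm{u_2}_{L^p})$. This proves the estimate in (i).

\medskip\noindent\textit{Uniqueness and the kernel.} Let $u$ be a solution with $f=0$, and cut it with $R=1$. The field $u^\ins$ is a solution in $\Omega_0$ with a bounded force, so by Theorem~\ref{main_C1} it has finite energy. Moreover $u^\out=\cR_\lambda F'+\pi$, with $F'\in\cF$ and a divergence-free polynomial $\pi$. In case (i), $\pi=0$. In case (ii), the weights in $\Lambda^{s,p}(\R^n)$ force $\pi\in(\mathcal P_{[s-n/p]})^n$.

If $\pi=0$, then $u$ has finite energy. We may test the equation with $\overline{u^\ins}$, by density. We may also test it with $\overline{u^\out}$. Indeed, this field is smooth, divergence free and in $L^t$ for large $t$, while on its support $P$ agrees with a function whose gradient lies in $L^{t'}(\R^n)$. So the pressure contributes nothing, and $u=0$.

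Finally, let $\pi\in(\mathcal P_{[s-n/p]})^n$ be divergence free. Then $\flap\pi=0$. The construction above, with $f=0$, $u_2=\pi$ and $P_2=0$, produces $u_\pi$.
\end{proof}

\section{Application to the fractional Navier--Stokes equations}\label{sec:app}

Let $\Omega$ again be a bounded $C^1$ domain. The semigroups generated by the operators $-A_p$ are consistent, and we denote them by $e^{-tA}$. Solutions typically vanish only like $d^{a}$, so their gradients are unbounded. The weights in Theorem~\ref{main_C1} give gradient estimates in the range where $d^{a-1}\in L^q$.

\begin{proposition}\label{smoothing}
For $1<p\le q<\infty$ and $f\in L^p_\sigma$,
\begin{equation}\label{LpLq}
\norm{e^{-tA}f}_{L^q}\lesssim t^{-\frac ns(\frac1p-\frac1q)}\norm f_{L^p}.
\end{equation}
If $1<s<2$ and $1<q<2/(2-s)$, then for $f\in L^q_\sigma$,
\begin{equation}\label{grad}
\norm{\nabla e^{-tA}f}_{L^q(\Omega)}\lesssim t^{-1/s}\norm f_{L^q}.
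\end{equation}
\end{proposition}

\begin{proof}
Let $\lambda>0$ and $u=S_\lambda f$. Suppose first that $\gamma:=n/p-n/q\le a$. By Corollary~\ref{local} and the Sobolev inequality,
\[
\norm u_{L^q(B'_x)}\lesssim\ell^{s-\gamma}\norm f_{L^p(B_x)}+\ell^{a-\gamma}\norm{\cK(g+h)}_{L^p(B_x)} .
\]
We sum over the Whitney balls and use \eqref{main_est} with $\norm h_{L^p}\le\ell^a\norm f_{L^p}$. This gives $\norm u_{L^q}\lesssim\ell^{s-\gamma}\norm f_{L^p}$.

In the same way, for $s>1$,
\[
\norm{\nabla u}_{L^q(\Omega)}\lesssim\ell^{s-1}\norm f_{L^q}+\norm{\cK(g+h)}_{X_{q,1-a}} .
\]
The hypothesis on $q$ says that $1-a<1/q$. So, for small $\kappa$, Lemma~\ref{schur} and \eqref{main_est} bound the last term by $\norm{d^{a-1}\rho^af}_{L^q}\le\ell^{s-1}\norm f_{L^q}$.

Now take $\lambda=1/t$, and apply these two bounds to $e^{-tA}f=S_\lambda(\lambda+A)e^{-tA}f$. By analyticity, $(\lambda+A)e^{-tA}$ has norm $O(1/t)$. This proves \eqref{grad}, and \eqref{LpLq} for $\gamma\le a$. The semigroup property removes the restriction on $\gamma$.
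\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_NS}]
Here $p=n/(s-1)>2/s$, so \eqref{grad} holds with $q=p'$. The Helmholtz decomposition identifies $L^p_\sigma$ with the dual of $L^{p'}_\sigma$, and the semigroup is symmetric by \eqref{energy}. For a matrix field $F\in L^p$ we may therefore define $\mathcal B(t)F\in L^p_\sigma$ by
\[
\int\mathcal B(t)F\cdot\phi=\int_\Omega F:\nabla e^{-tA}\phi,\qquad\phi\in L^{p'}_\sigma .
\]
For $F\in\Cc(\Omega)$ this is $e^{-tA}$ applied to the Helmholtz projection of $-\dv F$. By definition, a mild solution of \eqref{NS} is a solution of
\[
u(t)=e^{-tA}u_0+\int_0^t\mathcal B(t-\tau)(u\otimes u)(\tau)\,d\tau .
\]
Put $\vartheta:=(s-1)/(2s)$. Since $\mathcal B(t)=e^{-tA/2}\mathcal B(t/2)$, Proposition~\ref{smoothing} gives
\[
\norm{\mathcal B(t)F}_{L^p}\lesssim t^{-1/s}\norm F_{L^p},\qquad\norm{\mathcal B(t)F}_{L^{2p}}\lesssim t^{-1/s-\vartheta}\norm F_{L^p}.
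\]

We follow Kato \cite{Kato}. Let $Y_T$ be the space of $u\in C((0,T);L^{2p}_\sigma)$ for which $t^\vartheta\norm{u(t)}_{L^{2p}}$ is bounded and tends to $0$ as $t\to0$, normed by the supremum. We have $1/s+\vartheta<1$ and $1/s+2\vartheta=1$. Hence
\[
\int_0^t(t-\tau)^{-\frac1s-\vartheta}\tau^{-2\vartheta}\,d\tau=Ct^{-\vartheta},\qquad\int_0^t(t-\tau)^{-\frac1s}\tau^{-2\vartheta}\,d\tau=C .
\]
So the bilinear term maps $Y_T\times Y_T$ into $Y_T\cap C([0,T);L^p_\sigma)$, with a bound independent of $T$, and it vanishes at $t=0$.

By \eqref{LpLq}, $\norm{e^{-tA}u_0}_{Y_T}\lesssim\norm{u_0}_{L^p}$. This norm tends to $0$ with $T$, since $L^{2p}_\sigma$ is dense in $L^p_\sigma$. The contraction principle gives a solution for small $T$, and for $T=\infty$ when $\norm{u_0}_{L^p}$ is small. The same bilinear bound gives uniqueness near $t=0$, and uniqueness for later times follows by restarting from $u(t)\in L^{2p}_\sigma$.
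\end{proof}

\end{document}
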